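\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,fullpage}
\title{\boldmath\bf Crossing and $W(E_8)$ symmetries of the elliptic
hypergeometric integrals associated with the E-string on Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newenvironment{proof}[1]{\par\smallskip\noindent{\sl #1\,$:$\ }}
{\hfill$\square$\par\smallskip}
\begin{document}
\maketitle
\begin{abstract}
We prove that the superconformal index of the quiver theories proposed for the
rank one E-string on a Riemann surface depends only on the genus, the types of
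the punctures and the total flux. For a closed surface of any genus $g\ge2$ it
is invariant under the stabilizer of the flux in the Weyl group of type $E_8$.
The main step is to show that a commutative group of integral operators, indexed
by the $E_8$ lattice, can be moved freely among the three legs of the
Razamat--Sabag trinion.
\end{abstract}
\tableofcontents

\section{Introduction}
Our aim is to prove, for the superconformal index, the dualities and the
enhancement of symmetry predicted for the rank one E-string on a Riemann surface
\cite{KRVZ,RZ,RS}. These predictions are identities among elliptic
hypergeometric integrals attached to trivalent graphs. This section defines the
integrals and states the results.

Let $0<|p|,|q|<1$, and choose $r$ with $r^6=pq$. We write
\[
(u;q)_\infty=\prod_{i\ge0}(1-q^iu),\qquad
\Gamma(u)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/u}{1-p^iq^ju},
\]
so that $\Gamma(u)\Gamma(pq/u)=1$. An exponent $\pm1$ stands for the product over
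both signs. The letters $z,z'$ denote triples with product $1$, and we abbreviate
$\Gamma(uz)=\prod_i\Gamma(uz_i)$, $\Gamma(u/z)=\prod_i\Gamma(u/z_i)$ and
$\Gamma(uzz')=\prod_{i,j}\Gamma(uz_iz'_j)$. Integrals are taken over unit circles
with respect to
\[
d\mu_2(y)=\frac{(p;p)_\infty(q;q)_\infty}{2\,\Gamma(y^{\pm2})}\frac{dy}{2\pi i\,y},
\qquad
d\mu_3(z)=\frac{(p;p)_\infty^2(q;q)_\infty^2}{6\prod_{i\ne j}\Gamma(z_i/z_j)}
\frac{dz_1\,dz_2}{(2\pi i)^2z_1z_2}.
\]

\subsection{Integrals associated with bipartite graphs}
Take vectors $\ep_1,\ldots,\ep_9\in\bR^8$ with $(\ep_i,\ep_j)=\delta_{ij}-\frac19$.
Their sum is $0$. The vectors $\ep_i-\ep_j$ and $\pm(\ep_i+\ep_j+\ep_k)$, with
distinct indices, form a root system $\Delta$ of type $E_8$. Let $L$ be its root
lattice and $W$ its Weyl group. We denote by $\cA$ the algebra spanned over $\bC$
by the functions
\[
x^\lambda=e^{2\pi i(\lambda,\xi)}\qquad(\lambda\in L\otimes\bQ)
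\]
of $\xi\in\bR^8$. It is an integral domain, and $W$ acts on it by
$w\,x^\lambda=x^{w\lambda}$.

Let $\cG$ be a connected bipartite trivalent graph with $2g-2$ vertices, possibly
with multiple edges. Put $s(v)=1$ on one class of vertices and $s(v)=-1$ on the
other, and define
\begin{equation}\label{eq:IG}
I_\cG=\int\prod_{\text{edges }uv}\Gamma(r^2z^{(u)}z^{(v)})
\prod_{\text{vertices }v}\Big(\prod_{j=1}^9
\Gamma(r^2x^{s(v)\ep_j}/z^{(v)})\;d\mu_3(z^{(v)})\Big).
\end{equation}
This is the index of a conformal $SU(3)^{2g-2}$ quiver theory, of the kind
proposed by Razamat and Zafrir \cite{RZ} for the E-string on a surface of genus
$g$ with zero flux. It is visibly symmetric in $\ep_1,\ldots,\ep_9$.

\begin{thm}\label{thm:A}
For every $g\ge2$, the integral $I_\cG$ depends on $\cG$ only through $g$, and it
is invariant under $W=W(E_8)$.
\end{thm}

\subsection{Trinions and tubes}
A {\em marking} is a tuple $a=(a_1,\ldots,a_9)=(w\ep_1,\ldots,w\ep_9)$ with
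$w\in W$. If $a$ is a marking then so is $-a$. We set
\[
\rho(a)=a_1+a_2+a_3,\qquad e_j(a)=\tfrac12a_1+a_j\quad(j=2,\ldots,9).
\]
The eight vectors $e_j(a)$ are orthonormal. For $k=1,2,3$, let $a^{(k)}$ be the
marking obtained by exchanging $a_1$ and $a_k$. The {\em trinion} with marking
$a$ is
\begin{equation}\label{eq:T}
T_a(y_1,y_2,y_3)=\int\prod_{k=1}^3\Gamma(rx^{a_k/2}y_k^{\pm1}z)
\prod_{j=4}^9\Gamma(r^2x^{a_j}/z)\,d\mu_3(z).
\end{equation}
We give it the {\em flux} $\rho(a)/2$, and give its $k$th leg the marking
$a^{(k)}$.

Next we introduce operators on functions of $y$ that are invariant under
$y\to y^{-1}$. Let $D(e)$ be multiplication by $\Gamma(r^3x^ey^{\pm1})$, so that
$D(e)D(-e)=1$, and put
\begin{gather}
(M(c)f)(y')=\int\frac{\Gamma(cy^{\pm1}y'^{\pm1})}{\Gamma(c^2)}f(y)\,d\mu_2(y),
\label{eq:M}\\
S(u,v)=D(\tfrac12v+u)\,M(x^{(v-u)/2})\,D(-\tfrac12u-v)
\qquad(u,v\in L\otimes\bQ).\label{eq:S}
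\end{gather}
Formula \eqref{eq:M} applies for $|c|<1$; its continuation to $|c|=1$ is explained
in Section \ref{ss:formal}. We consider nine {\em moves} on markings, each with an
operator and a flux:
\begin{center}
\begin{tabular}{c|l|l|c}
move & effect on $a$ & operator & flux\\ \hline
$\sigma_0$ & reflect every $a_i$ in the root $\rho(a)$ & $D(-e_2(a))D(-e_3(a))$ & $0$\\
$\sigma_1$ & exchange $a_1$ and $a_2$ & $S(a_1,a_2)$ & $(a_2-a_1)/2$\\
$\sigma_i$ $(2\le i\le8)$ & exchange $a_i$ and $a_{i+1}$ & $1$ & $0$
\end{tabular}
\end{center}
A {\em tube} from $a$ to $b$ is a finite sequence of moves leading from $a$ to
$b$. Its operator is the composite of the operators of the moves, and its flux is
the sum of their fluxes.

In physical terms, $T_a$ is the index of $SU(3)$ SQCD with six flavors, which
Razamat and Sabag \cite{RS} identified with the E-string on a pair of pants. The
$e_j(a)$ are the charges of the eight moment maps of a puncture, $D(e)$ is a flip
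field, and $M(c)$ is the duality wall of Kim, Razamat, Vafa and Zafrir
\cite{KRVZ}.

\subsection{Index of a decorated graph}
Consider a connected trivalent graph with first Betti number $g$ and $n$ numbered
external legs, where $2g-2+n>0$. Loops and multiple edges are allowed. A
{\em decoration} places a trinion at each vertex, and on each half-edge a tube
starting from the marking of the corresponding leg. We require that the two tubes
on an internal edge end at opposite markings $b$ and $-b$.

The {\em index} $Z$ of the decorated graph is obtained by applying the operators
of the tubes to the trinions and contracting each internal edge with
\[
\la f,h\ra=\int f(y)h(y)\,d\mu_2(y).
\]
The {\em total flux} $F$ is the sum of the fluxes of all trinions and tubes. We
write $\mathbf b$ for the list of the final markings on the external legs. The
pairing $\la\,,\ra$ is the S-gluing of \cite{KRVZ,RS}. The $\Phi$-gluing of any
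even number of moment maps is given by a tube without the move $\sigma_1$
(Lemma \ref{lem:flip}).

\begin{thm}\label{thm:B}
The index of a decorated graph depends only on $g$, $F$ and $\mathbf b$. Writing
it as $Z_{g,F}(\mathbf b)$, we have
\begin{equation}\label{eq:cov}
w\,Z_{g,F}(\mathbf b)=Z_{g,wF}(w\mathbf b)\qquad(w\in W).
\end{equation}
For $n=0$ and each $g\ge2$, the possible fluxes are exactly the elements of $L$.
In this case $Z_{g,F}$ is a power series in $p$, convergent for $|p|<1$, whose
coefficients are linear combinations of the $x^\lambda$ $(\lambda\in L)$ invariant
under the stabilizer $W_F$ of $F$.
\end{thm}
Thus every coefficient of $Z_{g,F}$ is a linear combination of characters of the
centralizer of $F$ in $E_8$. The next theorem shows that, for $g\ge3$, there are
no further coincidences among the $Z_{g,F}$.

\begin{thm}\label{thm:C}
For $g\ge3$ and $F\in L$,
\[
\frac{Z_{g,F}}{Z_{g,0}}
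=1-\frac{pq}{1-q}\sum_{\alpha\in\Delta}(F,\alpha)\,x^\alpha+O(p^2).
\]
In particular $Z_{g,F}$ determines $F$, and its stabilizer in $W$ is exactly
$W_F$.
\end{thm}
Up to the sign convention for $F$, this is the dependence on the flux predicted
from six dimensions \cite{KRVZ}.

\begin{rem}{\rm
Several ingredients and special cases are known. Crossing relations for
particular gluings were derived from Seiberg duality in \cite{RS}, and Kim and
Razamat \cite{KR} gave a star-shaped description of punctured spheres with a
particular flux. The relations among the operators $M(c)$ and $D(e)$ are the
Bailey lemma and the inversion formula of \cite{S2,SW}. They were interpreted in
terms of a Weyl group by Rains \cite{R2}, and applied to E-string tubes in
\cite{HRSS}. Ruijsenaars \cite{Ru} found a $W(E_8)$ symmetry in the spectrum of
the van Diejen operator, which is related to the E-string in \cite{NR,NNR}. As
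far as we know, the statements for arbitrary genus, gluing and flux had been
tested only through anomalies and the first terms of series expansions.
}\end{rem}

\subsection{Plan of this paper}
Section \ref{sec:tubes} shows that the operator of a tube is determined by its
ends and its flux. This yields commuting operators $\tau_\lambda$ $(\lambda\in L)$.
Section \ref{sec:trinion} contains the main step: $\tau_\lambda$ acts in the same
way on the three legs of a trinion. Theorems \ref{thm:A} and \ref{thm:B} are
deduced in Section \ref{sec:graphs}. In Section \ref{sec:spec} we diagonalize the
$\tau_\lambda$ and prove Theorem \ref{thm:C}.

\section{Operators associated with tubes}\label{sec:tubes}
\subsection{\boldmath Expansion in $r$}\label{ss:formal}
We fix $q$, substitute $p=r^6/q$, and work in the spaces
\[
\cV_m=\cA[y_1+y_1^{-1},\ldots,y_m+y_m^{-1}][[r]],\qquad \cV=\cV_1,
\]
integrating term by term. For $0<k<6$, the functions $\Gamma(r^ku)$ and
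$(u;q)_\infty\Gamma(u)$ belong to $1+r\,\bC[u^{\pm1}][[r]]$. Hence $T_a\in\cV_3$,
the operator $D(e)$ acts on $\cV$, and $D(e)\equiv1\pmod r$.

We use the continuous $q$-Hermite polynomials
\[
H_n(y)=\sum_{k=0}^n\frac{(q;q)_n}{(q;q)_k(q;q)_{n-k}}\,y^{n-2k},
\qquad (q;q)_n=\prod_{i=1}^n(1-q^i).
\]
They are orthogonal for $d\mu_2|_{p=0}$, with squared norms $(q;q)_n$, and satisfy
\cite[\S13.1]{I}
\begin{equation}\label{eq:Herm}
\sum_{n\ge0}\frac{u^nH_n(y)}{(q;q)_n}=\frac1{(uy^{\pm1};q)_\infty},\qquad
\sum_{n\ge0}\frac{c^nH_n(y)H_n(y')}{(q;q)_n}
=\frac{(c^2;q)_\infty}{(cy^{\pm1}y'^{\pm1};q)_\infty}.
\end{equation}
The kernel in \eqref{eq:M} is the second function in \eqref{eq:Herm} multiplied by
a series
\[
N_c(y,y')\in1+p\,\bC[c^{\pm1},y+y^{-1},y'+y'^{-1}][[p]].
\]
Therefore, with $P_c$ defined by $P_cH_n=c^nH_n$,
\begin{equation}\label{eq:MP}
(M(c)f)(y')=P_c\big(N_c(\cdot,y')f\big)(y').
\end{equation}
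Each coefficient in $r$ of the right-hand side is a Laurent polynomial in $c$. We
take \eqref{eq:MP} as the definition of $M(c)$ on $\cV$ when $c=x^\lambda$. This
operator is self-adjoint for $\la\,,\ra$, since that holds for $|c|<1$, and
\begin{equation}\label{eq:lead}
M(c)H_n\equiv c^nH_n\pmod r.
\end{equation}

\begin{lem}\label{lem:conv}
The index of a decorated graph, expanded in $r$, converges for $|p|<1$ when
$\xi$ is real and the external variables lie on the unit circle.
\end{lem}
\begin{proof}{Proof}
Let $f(y)=f(y^{-1})$ be holomorphic for $R^{-1}<|y|<R$, and let $1<R_1<R$. We have
$|H_n(y)|\le C(n+1)\max(|y|,|y|^{-1})^n$. By orthogonality, the coefficient of
$H_n$ in $f$ depends only on the terms $y^k$ of $f$ with $|k|\ge n$, so it is
$O(nR_1^{-n})$. Hence for $|c|=1$ the operator $P_c$ acts continuously on such
functions.

Given $p_0<1$, choose $R>1$ with $p_0R^6<1$. Then $T_a$, $N_c$, the function
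defining $D(e)$ and the density of $d\mu_2$ are holomorphic for $|r|^6<p_0|q|$,
with all $y$-variables in the annulus. By \eqref{eq:MP}, every step in the
construction of the index preserves this property.
\end{proof}
It is therefore enough to prove our identities for formal series.

\subsection{A generating vector}
Spiridonov's elliptic beta integral \cite{S1} is
\begin{equation}\label{eq:beta}
\int\prod_{k=1}^6\Gamma(u_ky^{\pm1})\,d\mu_2(y)=\prod_{k<l}\Gamma(u_ku_l)
\qquad(u_1\cdots u_6=pq,\ \ |u_k|<1).
\end{equation}
For $u\in L\otimes\bQ$ we put
\[
R_u(y,z)=\frac{\Gamma(rx^{u/2}y^{\pm1}z)}{\Gamma(r^2x^u/z)}.
\]

\begin{lem}\label{lem:R}
We have $S(u,v)R_u=R_v$, where the operator acts on $y$. Moreover, an
$\cA[[r]]$-linear operator on $\cV$ is determined by its value on $R_u$.
Consequently
\begin{equation}\label{eq:SS}
S(u,u)=1,\qquad S(v,v')S(u,v)=S(u,v').
\end{equation}
\end{lem}
\begin{proof}{Proof}
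Put $\alpha=rx^{u/2}$, $c=x^{(v-u)/2}$ and $f=pq/c^2\alpha^3=r^3x^{-u/2-v}$.
For the moment, regard $c$ and $x^{u/2}$ as independent numbers, with $|c|<1$ and
$r$ small. Formula \eqref{eq:beta} with the parameters
$cy',c/y',\alpha z_1,\alpha z_2,\alpha z_3,f$ gives
\[
M(c)\big(\Gamma(fy^{\pm1})\Gamma(\alpha y^{\pm1}z)\big)
=\Gamma(cfy'^{\pm1})\,\Gamma(c\alpha y'^{\pm1}z)\,
\Gamma(\alpha^2/z)\,\Gamma(f\alpha z).
\]
The coefficients in $r$ are Laurent polynomials, so the restriction on $c$ can be
dropped. Since $cf=r^3x^{-v/2-u}$ and $\Gamma(f\alpha z)=1/\Gamma(c^2\alpha^2/z)$,
this is the first assertion.

For the second, we may discard the denominator of $R_u$, which is invertible and
independent of $y$. Give $z_1,z_2,z_3$ the degrees $1,-\frac12,-\frac12$. The
numerator is a series in $rz_i$, $r^5/z_i$ and $r^6$. For each of these monomials
the order in $r$ is at least the degree, with equality only for $rz_1$. Eliminate
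$z_3$. By \eqref{eq:Herm}, the coefficient of $z_1^nz_2^0$ in the numerator is
\[
\frac{r^nx^{nu/2}}{(q;q)_n}\big(H_n(y)+O(r)\big).
\]
The vectors in parentheses span $\cV$ modulo every power of $r$. An operator that
kills all of them is therefore zero.
\end{proof}

\subsection{Translations}
\begin{lem}\label{lem:flip}
Tubes without the move $\sigma_1$ act on $(e_2,\ldots,e_9)$ by permutations with
an even number of sign changes, and all of these occur. The operator of such a
tube starting from $a$ is the product of $D(-e_j(a))$ over those $j$ for which the
sign of $e_j(a)$ is changed.
\end{lem}
\begin{proof}{Proof}
For $i\ge2$ the move $\sigma_i$ exchanges $e_i$ and $e_{i+1}$. The move $\sigma_0$
subtracts $\frac23\rho(a)$ from $a_1,a_2,a_3$ and adds $\frac13\rho(a)$ to the
other $a_j$. It therefore replaces $(e_2,e_3)$ by $(-e_3,-e_2)$ and fixes the
other $e_j$. The last assertion follows from $D(e)D(-e)=1$.
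\end{proof}
Since $\sum_je_j(a)=3a_1$, the vectors $e_j(a)$ determine $a$. In particular there
is a tube from $a$ to $-a$ with flux $0$ and operator
\[
J_a=\prod_{j=2}^9D(-e_j(a)).
\]
The vectors $e_i\pm e_j$ $(i\ne j)$ are roots, so all the $\pm e_j(a)$ have the
same class modulo $L$. We denote this class by $[a]$. It satisfies $2[a]=0$ and
$[-a]=[a]$. Checking each move, we see that
\begin{equation}\label{eq:class}
\text{the flux of a tube from $a$ to $b$ lies in the class $[b]-[a]$.}
\end{equation}

\begin{thm}\label{thm:tube}
Any two markings are joined by a tube. The operator of a tube is invertible and
depends only on its ends and its flux. The fluxes of the tubes from $a$ to $a$
form the lattice $L$.
\end{thm}
\begin{proof}{Proof}
The roots $\alpha_0=-\ep_1-\ep_2-\ep_3$ and $\alpha_i=\ep_i-\ep_{i+1}$
$(1\le i\le8)$ form the extended Dynkin diagram of $E_8$, with $\alpha_0$ joined
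to $\alpha_3$. Their reflections define a surjection $\pi:\widehat W\to W$ from
the affine Weyl group, whose kernel is free abelian of rank $8$. When markings are
identified with elements of $W$, the move $\sigma_i$ is right multiplication by
the reflection in $\alpha_i$. This proves the first assertion.

We check that operators and fluxes respect the Coxeter relations of $\widehat W$.
For the relations without $\sigma_0$ this follows from \eqref{eq:SS}; the flux of
a tube from $a$ to $b$ without $\sigma_0$ is $(b_1-a_1)/2$. For the relations
without $\sigma_1$ it follows from Lemma \ref{lem:flip}. The remaining relation is
$\sigma_0\sigma_1=\sigma_1\sigma_0$. By \eqref{eq:S}, both sides have flux
$(a_2-a_1)/2$ and operator
\[
D(-\tfrac12a_2-a_3)\,M(x^{(a_2-a_1)/2})\,D(-\tfrac12a_1-a_2).
\]
Hence the operator and the flux of a tube depend only on its initial marking and
on its class in $\widehat W$. In particular, a tube traversed backwards has the
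inverse operator and the opposite flux.

For fixed $a$, the flux thus defines a homomorphism $\ker\pi\to L$, by
\eqref{eq:class}. Put $b=\sigma_1a$, and consider the closed tube
\begin{equation}\label{eq:loop}
a\xrightarrow{\ \sigma_1\ }b\xrightarrow{\ J_b\ }-b
\xrightarrow{\ \sigma_1\ }-a\xrightarrow{\ J_{-a}\ }a .
\end{equation}
Its flux is $a_2-a_1$. Every root is of this form for some marking, and a closed
tube can be conjugated to any base marking without changing its flux. So the
homomorphism is surjective. Both groups are free of rank $8$, so it is bijective.
Two tubes with the same ends and the same flux therefore have the same class in
$\widehat W$.
\end{proof}

We denote by $\tau_\lambda$ the operator of a closed tube with flux $\lambda\in L$;
its base marking will be clear from the context. Theorem \ref{thm:tube} and
\eqref{eq:lead} give
\begin{equation}\label{eq:tau}
\tau_\lambda\tau_\mu=\tau_{\lambda+\mu},\qquad
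U\tau_\lambda=\tau_\lambda U,\qquad
\tau_\lambda H_n\equiv x^{n\lambda}H_n\pmod r,
\end{equation}
where $U$ is the operator of any tube.

\begin{lem}\label{lem:adj}
If $U$ is the operator of a tube from $a$ to $b$, then its adjoint $U^*$ for
$\la\,,\ra$ is the operator of a tube from $-b$ to $-a$ with the same flux.
\end{lem}
\begin{proof}{Proof}
It suffices to consider one move. For $\sigma_1$ we have
$S(a_1,a_2)^*=S(-a_2,-a_1)$ by \eqref{eq:S}. For $\sigma_0$ we have
$(e_2(-b),e_3(-b))=(e_3(a),e_2(a))$. The other moves have operator $1$.
\end{proof}

\section{Transport of flux through a trinion}\label{sec:trinion}
\subsection{Symmetric form of the trinion}
We define
\begin{equation}\label{eq:Theta}
\Theta_a(y_1,y_2,y_3)=\int\prod_{k=1}^3R_{a_1}(y_k,z)
\prod_{j=1}^9\Gamma(r^2x^{a_j}/z)\,d\mu_3(z),
\end{equation}
which is symmetric in $y_1,y_2,y_3$. Replacing $R_{a_1}(y_k,z)$ by $R_{a_k}(y_k,z)$
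turns it into $T_a$. By Lemma \ref{lem:R},
\begin{equation}\label{eq:TTheta}
T_a=\big(1\otimes S(a_1,a_2)\otimes S(a_1,a_3)\big)\Theta_a.
\end{equation}
Here $S(a_1,a_k)$ is the operator of a tube from $a$ to $a^{(k)}$ with flux
$(a_k-a_1)/2$. We may thus regard $\Theta_a$ as a trinion with tubes attached.
Its three legs have the marking $a$, and its total flux is $\frac32a_1$.

\subsection{Change of marking}
We need the case $n=m=2$ of Rains' transformation \cite[Theorem 4.1]{R1}. If
$t^3=t_1\cdots t_6$, $u^3=u_1\cdots u_6$ and $tu=pq$, then
\begin{equation}\label{eq:Rains}
\int\prod_{k=1}^6\Gamma(t_kz)\Gamma(u_k/z)\,d\mu_3(z)
=\prod_{k,l=1}^6\Gamma(t_ku_l)
\int\prod_{k=1}^6\Gamma(tz/t_k)\Gamma(u/u_kz)\,d\mu_3(z),
\end{equation}
provided that all of $t_k,u_k,t/t_k,u/u_k$ have modulus less than $1$.

\begin{lem}\label{lem:Seiberg}
Let $b=-\sigma_0a$. There are tubes from $a$ to $b$ with fluxes $a_k-a_1$ and
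operators $U_k$ $(k=1,2,3)$ such that
$\Theta_b=(U_1\otimes U_2\otimes U_3)\Theta_a$.
\end{lem}
\begin{proof}{Proof}
Write $\rho=\rho(a)$. Then $b_k=\frac23\rho-a_k$ for $k\le3$, and
$b_j=-\frac13\rho-a_j$ for $j\ge4$. Applying \eqref{eq:Rains} to \eqref{eq:T} with
$t=r^2x^{\rho/3}$ and $u=r^4x^{-\rho/3}$, we get
\[
T_a=T_b\prod_{k=1}^3\prod_{j=4}^9\Gamma(r^3x^{a_k/2+a_j}y_k^{\pm1}).
\]
Thus $T_b$ is obtained from $T_a$ by applying $\prod_{j\ge4}D(-e_j(a^{(k)}))$ to
the $k$th leg for each $k$. In passing from $a^{(k)}$ to $b^{(k)}$, the vectors
$e_2,e_3$ are exchanged and $e_4,\ldots,e_9$ change sign. By Lemma
\ref{lem:flip}, this product is the operator of a tube from $a^{(k)}$ to $b^{(k)}$
with flux $0$.

In view of \eqref{eq:TTheta}, we take for $U_k$ the operator of the composite
$a\to a^{(k)}\to b^{(k)}\to b$. Its flux is
$\frac12(a_k-a_1)+\frac12(b_1-b_k)=a_k-a_1$.
\end{proof}

\begin{lem}\label{lem:change}
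For any markings $a,b$ there are three tubes from $a$ to $b$, with fluxes adding
up to $\frac32(b_1-a_1)$, whose operators satisfy
$\Theta_b=(U_1\otimes U_2\otimes U_3)\Theta_a$.
\end{lem}
\begin{proof}{Proof}
The stated property is an equivalence relation on markings. It holds for
$b=\sigma_ia$ $(1\le i\le8)$ by \eqref{eq:Theta} and Lemma \ref{lem:R}. It holds
for $b=-\sigma_0a$ by Lemma \ref{lem:Seiberg}, because
$\rho(a)-3a_1=\frac32(b_1-a_1)$. As transformations of markings,
$(-\sigma_0\sigma_3)^2=\sigma_3\sigma_0$. Hence the group generated by
$-\sigma_0,\sigma_1,\ldots,\sigma_8$ contains $\sigma_0$, and acts transitively.
\end{proof}

\subsection{Action of the translations}
Let $\tau_\lambda^{(k)}$ denote $\tau_\lambda$ acting on the variable $y_k$.

\begin{thm}\label{thm:transport}
For every marking $a$ and every $\lambda\in L$,
\[
\tau_\lambda^{(1)}\Theta_a=\tau_\lambda^{(2)}\Theta_a=\tau_\lambda^{(3)}\Theta_a.
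\]
\end{thm}
\begin{proof}{Proof}
The elements $\lambda$ with this property form a subgroup of $L$. By Lemma
\ref{lem:change} and \eqref{eq:tau}, the subgroup does not depend on $a$. Every
root equals $a_2-a_3$ for some marking, so it suffices to treat $\lambda=a_2-a_3$.

In Lemma \ref{lem:Seiberg} we have $U_k=U_1\tau_{a_k-a_1}$ by Theorem
\ref{thm:tube}. Hence
\[
\tau^{(2)}_{a_2-a_1}\tau^{(3)}_{a_3-a_1}\Theta_a
=(U_1\otimes U_1\otimes U_1)^{-1}\Theta_b .
\]
Both $\Theta_a$ and the right-hand side are symmetric. Exchanging $y_2$ and $y_3$,
we find
\[
\tau^{(2)}_{a_2-a_1}\tau^{(3)}_{a_3-a_1}\Theta_a
=\tau^{(2)}_{a_3-a_1}\tau^{(3)}_{a_2-a_1}\Theta_a .
\]
This says that $\tau^{(2)}_{a_2-a_3}\Theta_a=\tau^{(3)}_{a_2-a_3}\Theta_a$. The
first leg is included by symmetry.
\end{proof}

\section{Independence of the pants decomposition}\label{sec:graphs}
\subsection{Crossing symmetry}
From now on we fix a marking $a$, write $\Theta=\Theta_a$, and base the
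$\tau_\lambda$ at $a$. The bilinear form $B(f,h)=\la J_af,h\ra$ is symmetric. By
Lemma \ref{lem:adj} and \eqref{eq:tau},
\begin{equation}\label{eq:B}
B(\tau_\lambda f,h)=B(f,\tau_\lambda h).
\end{equation}

\begin{lem}\label{lem:cross}
The element $X=B\big(\Theta(y_1,y_2,\cdot),\Theta(\cdot,y_3,y_4)\big)$ of $\cV_4$
is symmetric in $y_1,\ldots,y_4$.
\end{lem}
\begin{proof}{Proof}
Fix a root $\beta$. By Theorem \ref{thm:transport} and \eqref{eq:B}, the element
$\tau_\beta^{(k)}X$ does not depend on $k$. Let $Y$ be the difference between $X$
and its image under $y_k\leftrightarrow y_l$. Then $Y$ is antisymmetric in
$y_k,y_l$, and $\tau_\beta^{(k)}Y=\tau_\beta^{(l)}Y$.

Suppose that $Y\ne0$. Write its lowest nonzero coefficient in $r$ as
$\sum c_{mm'}H_m(y_k)H_{m'}(y_l)$, with $c_{mm'}$ independent of $y_k,y_l$. By
\eqref{eq:tau}, $(x^{m\beta}-x^{m'\beta})c_{mm'}=0$, so $c_{mm'}=0$ for $m\ne m'$.
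The coefficient is then both symmetric and antisymmetric, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Consider a decorated graph $\cG$. By \eqref{eq:TTheta} and Lemma \ref{lem:change},
we can replace each trinion by $\Theta$ with three tubes attached. This changes
neither the index nor the total flux, if $\Theta$ is counted with flux
$\frac32a_1$.

An internal edge now carries tubes from $a$ to $b$ and from $a$ to $-b$, with
operators $U$ and $U'$. By Lemma \ref{lem:adj}, $U'^*U$ belongs to a tube from $a$
to $-a$ whose flux $\mu$ is the sum of the two fluxes. We have $\mu\in L$ by
\eqref{eq:class}. Hence $U'^*U=J_a\tau_\mu$, and
\[
\la Uf,U'h\ra=B(\tau_\mu f,h).
\]
For each external leg, fix a reference tube from $a$ to the prescribed final
marking. The operator of the actual tube is that of the reference tube composed
with some $\tau_\mu$.

The graph is connected, so Theorem \ref{thm:transport} and \eqref{eq:B} allow us
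to collect all the $\tau_\mu$ on any one half-edge. Apart from the reference tubes,
the index is therefore the contraction $Z_\cG(\lambda)$ of copies of $\Theta$ by
$B$, with a single $\tau_\lambda$ inserted. Here
\begin{equation}\label{eq:lambda}
\lambda=F-\tfrac32(2g-2+n)a_1-(\text{sum of the fluxes of the reference tubes})
\end{equation}
is determined by $g$, $F$ and $\mathbf b$.

A Whitehead move takes an edge joining two distinct vertices and redistributes the
four adjacent half-edges between them. Placing $\tau_\lambda$ off this edge, we see
from Lemma \ref{lem:cross} that the move does not change $Z_\cG(\lambda)$. Any two
connected trivalent graphs with the same Betti number and the same numbered legs
are related by Whitehead moves; this is the connectedness of the pants graph
\cite{HT,HLS}. So the index depends only on $g$, $F$ and $\mathbf b$. Applying $w$
to all the markings of a decorated graph gives \eqref{eq:cov}.

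Now let $n=0$. Since $3a_1\in L$, formula \eqref{eq:lambda} shows that $F\in L$,
and every element of $L$ occurs by Theorem \ref{thm:tube}. In view of
\eqref{eq:cov} and Lemma \ref{lem:conv}, it remains to show that $Z_{g,F}$ contains
only monomials $r^kx^\mu$ with $6\mid k$ and $\mu\in L$. For legs with markings
$b^1,b^2,\ldots$, call a monomial $r^kx^\mu\prod_iy_i^{n_i}$ {\em admissible} if
\[
k\equiv3\sum_in_i\pmod6,\qquad \mu\equiv\sum_in_i[b^i]\pmod L.
\]
The integrand of \eqref{eq:Theta} is a series in $r^6$, $z_i/z_j$,
$rx^{a_1/2}z_iy_k^{\pm1}$, $r^2x^{a_j}/z_i$ and their inverses. Let $m$ and $m'$ be
the total exponents of the last two kinds in a given term. The term survives the
integration only if $m\equiv m'\pmod3$. Moreover $m\equiv\sum n_i\pmod2$. It
follows that $k\equiv m+2m'\equiv3m\pmod 6$ and
$\mu\equiv me_2(a)+(m'-m)a_2\equiv m[a]$. Hence $\Theta$ consists of admissible
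monomials.

The kernel of $M(c)$ is a series in $p$, invariant under $(y,y')\to(-y,-y')$ and
under $(c,y)\to(-c,-y)$. So $M(c)$ preserves the parity of the exponent of $y$,
and introduces only powers of $c$ of that parity. Consequently each move preserves
admissibility. Finally, $\la\,,\ra$ pairs only exponents of equal parity, and
$[b]+[-b]=0$. This completes the proof. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:A}}
Let $\ep=(\ep_1,\ldots,\ep_9)$. Place $\Theta_{s(v)\ep}$ at each vertex $v$ of the
bipartite graph, and contract the edges with $\la\,,\ra$. The two classes of
vertices have the same size, so the total flux is $0$. By \eqref{eq:beta},
\[
\la R_u(\cdot,z),R_{-u}(\cdot,z')\ra=\Gamma(r^2zz').
\]
Comparing \eqref{eq:Theta} with \eqref{eq:IG}, we obtain $I_\cG=Z_{g,0}$. The
assertion now follows from Theorem \ref{thm:B}. \hfill$\square$

\section{Dependence on the flux}\label{sec:spec}
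\subsection{Spectral expansion}
We derive an eigenfunction expansion of the kind used for class $\mathcal S$
theories in \cite{GRR}. Put $\eta=r^3$. By the preceding section, $\Theta$ and the
$\tau_\lambda$ are series in $\eta$. We extend scalars from $\cA$ to its field of
fractions.

For a root $\beta$, the eigenvalues $x^{m\beta}$ of $\tau_\beta$ modulo $\eta$ are
distinct. Solving order by order, we obtain eigenvectors $\psi_m=H_m+O(\eta)$ of
$\tau_\beta$, and they form a topological basis. Since the $\tau_\lambda$ commute,
\[
\tau_\lambda\psi_m=\Lambda_m(\lambda)\psi_m,\qquad
\Lambda_m(\lambda+\mu)=\Lambda_m(\lambda)\Lambda_m(\mu).
\]
The $\psi_m$ are orthogonal for $B$ by \eqref{eq:B}. Theorem \ref{thm:transport}
gives $\Theta=\sum_mC_m\,\psi_m\otimes\psi_m\otimes\psi_m$. Here $C_m=O(\eta)$ for
$m\ge1$, because $\Theta\equiv1\pmod\eta$. By \eqref{eq:lambda} with $n=0$,
\begin{equation}\label{eq:spec}
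Z_{g,F}=\sum_{m\ge0}\kappa_m^{\,g-1}\Lambda_m(F),\qquad
\kappa_m=C_m^2\,B(\psi_m,\psi_m)^3\Lambda_m(-3a_1).
\end{equation}

\subsection{Proof of Theorem \ref{thm:C}}
For $g\ge3$, formula \eqref{eq:spec} gives
$Z_{g,F}/Z_{g,0}=\Lambda_0(F)+O(\eta^4)$. The left-hand side is a series in
$\eta^2=pq$, so it suffices to show
\begin{equation}\label{eq:L0}
\Lambda_0(F)=1-\frac{\eta^2}{1-q}\sum_{\alpha\in\Delta}(F,\alpha)x^\alpha+O(\eta^3).
\end{equation}
By \eqref{eq:tau}, $\Lambda_0$ does not depend on the base marking, and it is
multiplicative. We may therefore assume that $F=-\beta$ with $\beta=a_1-a_2$.

Put $c=x^{-\beta/2}$ and $(f_2,\ldots,f_9)=(-e_2(a),e_3(a),\ldots,e_9(a))$, so that
$\sum_jf_j=2\beta$. The tube \eqref{eq:loop} gives
\[
\tau:=D(f_2)\,\tau_{-\beta}\,D(-f_2)=D_2M(c)D_1M(c),
\]
where $D_1=\prod_jD(\frac12\beta-f_j)$ and $D_2=\prod_jD(f_j)$. Set
\[
A=\sum_jx^{f_j},\qquad E=\sum_{i<j}x^{f_i+f_j},\qquad
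d_1=c^{-1}\bar A-cA,\qquad d_2=A-\bar A,
\]
where the bar replaces each $x^\lambda$ by $x^{-\lambda}$. We expand by means of
\[
\log\Gamma(u)=\sum_{k\ge1}\frac{u^k-(pq/u)^k}{k(1-p^k)(1-q^k)},\qquad
H_1^2=H_2+1-q,\qquad y^2+y^{-2}=H_2-1-q.
\]
This gives $D_i=1+\eta\,d_iH_1/(1-q)+O(\eta^2)$. The coefficients of $\eta^2H_0$
in $D_1\cdot1$, $D_2\cdot1$ and $M(c)\cdot1$, multiplied by $1-q$, are respectively
\begin{equation}\label{eq:second}
c^{-2}\bar E+c^2(A^2-E)-A\bar A,\qquad E+\bar A^2-\bar E-A\bar A,\qquad c^{-2}-c^2.
\end{equation}

The coefficient of $\eta H_1$ in $\tau\cdot1$ is
$(d_2+cd_1)/(1-q)=(1-c^2)A/(1-q)$, and this is the only term of order $\eta$. The
coefficient of $\eta H_0$ in $\tau H_1$ is $c^2d_2+cd_1=(1-c^2)\bar A$. Hence
$\Lambda_0(-\beta)=1+O(\eta^2)$. By second order perturbation theory, $1-q$ times
its coefficient of $\eta^2$ is the sum of the following contributions:
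\begin{itemize}
\item the three expressions \eqref{eq:second}, the last one counted twice;
\item the term $cd_1d_2=(1+c^2)A\bar A-\bar A^2-c^2A^2$, coming from the first
order parts of $D_1$ and $D_2$;
\item the term $(1-c^2)A\cdot(1-c^2)\bar A/(1-c^2)$, coming from the first order
correction to $\psi_0$.
\end{itemize}
Their sum is
\[
2c^{-2}+E+c^{-2}\bar E-\bar E-c^2E-2c^2.
\]
The $56$ roots $\alpha$ with $(\beta,\alpha)=1$ are $f_i+f_j$ and $\beta-f_i-f_j$
$(i<j)$. The sum therefore equals $\sum_\alpha(\beta,\alpha)x^\alpha$, which proves
\eqref{eq:L0}. This coefficient determines $F$, and the last assertion of the
theorem follows from \eqref{eq:cov}. \hfill$\square$

\medskip
Our results concern the indices of the quiver theories, and do not by themselves
establish an equivalence of the field theories. The corresponding question for the
E-string of higher rank is not treated here.

\end{document}
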